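\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tH}{\widetilde{H}}

\begin{document}

\title[Symbolic depth functions of edge ideals]{Symbolic depth functions of edge ideals are non-increasing outside few exponents}
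\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conjecture that the depth of the symbolic powers of an edge ideal is non-increasing. First, we prove that, for every graph $G$ and every $k\geq1$, there is an $m\geq1$ with $\depth S/I(G)^{(k+m)}\leq\depth S/I(G)^{(k)}-m+1$. Next, we deduce that the symbolic depth function of every graph is non-increasing outside a set of fewer than $\depth S/I(G)$ exponents, and that it is constant from the first exponent at which it attains its minimum. Finally, we show that the same inequality characterizes the depth functions of ideals with Cohen--Macaulay Rees algebras in Cohen--Macaulay local rings. This gives the optimal form of a theorem of Eisenbud and Huneke.
\end{abstract}

\subjclass[2020]{Primary: 13F55, 13C15, 13A30; Secondary: 13D45, 05E40, 55U10}

\keywords{Edge ideals, depth, symbolic powers, local cohomology, Rees algebras.}

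\maketitle

\section{Introduction}

A basic problem on powers of an ideal is to describe how their depth changes with the exponent. Let $K$ be a field, let $S=K[x_{1},\ldots,x_{n}]$, and let $I\subset S$ be a squarefree monomial ideal with minimal primes $P_{1},\ldots,P_{r}$. The $k$-th {\it symbolic power} of $I$ is
$$I^{(k)}=P_{1}^{k}\cap\cdots\cap P_{r}^{k},$$
and $k\mapsto\depth S/I^{(k)}$ is the {\it symbolic depth function} of $I$.

Hoa, Kimura, Terai, and T.N. Trung \cite[Theorems 2.4 and 3.2]{hktt2017} showed that this function converges to its minimum, and that it is non-increasing for cover ideals of graphs. Nguyen and N.V. Trung \cite[Theorems 2.7 and 2.8]{nt2019} proved that $\depth S/I^{(k)}\geq\depth S/I^{(\ell)}$ holds for all squarefree monomial ideals exactly when $\ell$ belongs to
$$E(k)=\bigcup_{i\geq1}\{\ell\in\NN\,:\,i(k-1)+1\leq\ell\leq ik\}.$$
Moreover, for each $k\geq3$, they found one ideal for which the inequality fails at all of the $\binom{k-1}{2}$ exponents $\ell>k$ outside $E(k)$.

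Edge ideals were expected to behave better. For a finite simple graph $G$ on $[n]=\{1,\ldots,n\}$, let $I(G)=(x_{i}x_{j}:\{i,j\}\in E(G))$, and write
$$d_{G}(k)=\depth S/I(G)^{(k)}\quad\mbox{and}\quad\delta_{G}=\min_{k\geq1}d_{G}(k).$$
The following question of Kimura, Terai, and Yassemi was repeated by Nguyen and N.V. Trung, and Muta and Terai \cite{mt2026} state it as a conjecture.

\begin{conj}[{\normalfont\cite[Problem 1.2]{kty2018}, \cite[Question 2.9]{nt2019}}]\label{conj}
For every graph $G$ and every $k\geq1$, we have $d_{G}(k)\geq d_{G}(k+1)$.
\end{conj}

Most earlier results concern special graphs. The conjecture was proved in \cite{kty2018} for very well-covered graphs and for graphs with a leaf. Muta and Terai \cite{mt2026} proved it in the presence of other local configurations, such as two adjacent vertices of degree two. Wang and Lu \cite{wl2026} recently proved the analogous statement for ordinary powers, which gives the conjecture for bipartite graphs by \cite[Theorem 5.9]{svv1994}. For general connected graphs, Hien, Lam, and N.V. Trung \cite[Theorem 3.5]{hlt2024} showed that $d_{G}(k)=1$ implies $d_{G}(k+1)=1$.

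In this paper, we ask how much of Conjecture \ref{conj} holds with no assumption on the graph. Our main result is the following inequality.

\begin{thm}[see Theorem \ref{main}]\label{intro main}
Let $G$ be a graph and let $k\geq1$. Then there is an integer $m\geq1$ such that
$$\depth S/I(G)^{(k+m)}\leq\depth S/I(G)^{(k)}-m+1.$$
\end{thm}

Conjecture \ref{conj} asserts that one can always take $m=1$, and we do not prove this. Theorem \ref{intro main} says that each exponent which has to be skipped is paid for by a drop of the depth by one. Since the depth cannot drop indefinitely, there are few such exponents.

\begin{thm}[see Theorem \ref{few}]\label{intro few}
Let $G$ be a graph. Then the following hold.
\begin{enumerate}
\item The function $d_{G}$ is non-increasing outside a set of at most
$$\max\{0,\ \depth S/I(G)-1-\max\{2,\delta_{G}\}\}$$
exponents.
\item If $d_{G}(k)\leq\max\{2,\delta_{G}\}$, then $d_{G}$ is non-increasing from $k$ on. In particular, $d_{G}$ is constant from the first exponent at which it attains its minimum.
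\item For each $k\geq1$, at most $\max\{0,k-3\}$ exponents $\ell>k$ satisfy $d_{G}(\ell)>d_{G}(k)$.
\end{enumerate}
\end{thm}

Part (2) extends the theorem of Hien, Lam, and N.V. Trung from depth one to depth two and to an arbitrary limit value. Part (3) replaces the quadratic number $\binom{k-1}{2}$, which is sharp for squarefree monomial ideals, by a linear one. It includes the inequality $d_{G}(3)\geq d_{G}(4)$, the first one that fails for squarefree monomial ideals. By part (1), Conjecture \ref{conj} holds for every graph with $\depth S/I(G)\leq3$ (see Corollary \ref{cases}). We do not know whether the bounds in (1) and (3) are sharp.

The proofs use Takayama's degree complexes. As in \cite{hlt2024} and \cite{mt2026}, we raise the exponent by adding an edge to the multidegree. A single edge may destroy all homology. The new idea is to choose one edge through every vertex, all of them meeting a fixed facet, and to glue together the complexes obtained by adding any set of these edges. The original complex is a retract of the resulting space.

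In Section \ref{sec4}, we show that the inequality of Theorem \ref{intro main} has an exact meaning for ordinary powers. H\`a, Nguyen, N.V. Trung, and T.N. Trung \cite{hntt2021} proved that every eventually constant function with values in $\NN$ is the depth function of an ideal. In contrast, Eisenbud and Huneke \cite[Proposition 3.3]{eh1983} proved that, if the associated graded ring of an ideal $J\subset R$ is Cohen--Macaulay, then $\depth R/J^{k}$ is constant once it attains its minimum. We find all restrictions on the depth function in this situation.

\begin{thm}[see Theorem \ref{characterization}]\label{intro CM}
For a function $f:\ZZ_{>0}\to\NN$, the following conditions are equivalent.
\begin{enumerate}
\item For every $k\geq1$, there is an $m\geq1$ with $f(k+m)\leq f(k)-m+1$.
\item There is a proper ideal $J$ of positive height in a Cohen--Macaulay local ring $R$ such that the Rees algebra $R[Jt]$ is Cohen--Macaulay and $\depth R/J^{k}=f(k)$ for all $k\geq1$.
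\item Condition {\rm(2)} holds with the associated graded ring $\gr_{J}(R)$ in place of $R[Jt]$.
\end{enumerate}
\end{thm}

Theorem \ref{intro main} is not a special case of Theorem \ref{intro CM}. The symbolic Rees algebra of $I(G)$ is Cohen--Macaulay \cite{hht2007}, but it is generated in degree one only when $G$ is bipartite \cite[Theorem 5.9]{svv1994}.

\section{Preliminaries}

We write $\NN=\{0,1,2,\ldots\}$ and $\mm=(x_{1},\ldots,x_{n})$. General references are \cite{BHBook} for commutative algebra and \cite{HBook} for sheaf cohomology.

\subsection{Graphs and simplicial complexes}
For a vertex $v$ of a graph $G$, we denote its set of neighbors by $N(v)$. A set of vertices is {\it independent} if it contains no edge. If $A$ is a maximal independent set, then every vertex outside $A$ has a neighbor in $A$.

All simplicial complexes are finite, and homology has coefficients in $K$. The complex {\it generated} by a family of sets consists of all subsets of its members. The empty family generates the {\it void} complex, whose reduced homology is zero. We write $|\Delta|$ for the geometric realization of a complex $\Delta$.

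For $\ba\in\ZZ^{n}$ and $U\subset[n]$, we set $\ba(U)=\sum_{j\in U}a_{j}$, $\supp\ba=\{j:a_{j}\neq0\}$, and $\supp_{-}\ba=\{j:a_{j}<0\}$. We denote by $\be_{j}$ the $j$-th unit vector and put $\one_{U}=\sum_{j\in U}\be_{j}$.

\subsection{Local cohomology modules and the depth}
The depth of $S/I$ is the least $i$ with $H^{i}_{\mm}(S/I)\neq0$. For a monomial ideal $I$ and $\ba\in\ZZ^{n}$, the {\it degree complex} $\Delta_{\ba}(I)$ consists of the sets $F\setminus\supp_{-}\ba$ such that $\supp_{-}\ba\subset F\subset[n]$ and ${\bf x}^{\ba}\notin IS[x_{j}^{-1}:j\in F]$. We use Takayama's formula in the form given in \cite[Theorem 1.1]{nt2019}.

\begin{thm}[{\normalfont\cite[Theorem 1]{t2005}}]\label{takayama}
For every monomial ideal $I$, every $\ba\in\ZZ^{n}$, and every $i$, we have
$$\dim_{K}H^{i}_{\mm}(S/I)_{\ba}=\dim_{K}\tH_{i-|\supp_{-}\ba|-1}(\Delta_{\ba}(I)).$$
\end{thm}

\subsection{Symbolic powers}
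The minimal primes of $I(G)$ are the ideals $(x_{j}:j\notin A)$, where $A$ is a maximal independent set. This gives the following description.

\begin{lemma}[{\normalfont see \cite[Proposition 1.6]{nt2019}}]\label{facets}
For $\ba\in\ZZ^{n}$ and $k\geq1$, the complex $\Delta_{\ba}(I(G)^{(k)})$ is generated by the sets $A\setminus\supp_{-}\ba$, where $A$ is a maximal independent set with $\supp_{-}\ba\subset A$ and $\ba([n]\setminus A)\leq k-1$.
\end{lemma}

Let $\ba\in\NN^{n}$ and $k\in\ZZ$. We call a set $A$ {\it $(\ba,k)$-admissible} if it is independent and $\ba([n]\setminus A)\leq k-1$. Let $\Delta(\ba,k)$ be the complex generated by these sets. An independent set containing an admissible set is admissible, so the facets of $\Delta(\ba,k)$ are the admissible maximal independent sets. In particular, if $\Delta(\ba,k)$ is not void, then it has a vertex and $k\geq1$. By Theorem \ref{takayama} and Lemma \ref{facets}, we have
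\begin{equation}\label{formula}
H^{i}_{\mm}(S/I(G)^{(k)})_{\ba}\neq0\iff\tH_{i-1}(\Delta(\ba,k))\neq0\qquad(\ba\in\NN^{n},\ k\geq1).
\end{equation}
Since $\mm$ is not an associated prime of $I(G)^{(k)}$, we always have $d_{G}(k)\geq1$.

\section{The non-increasing property outside few exponents}\label{sec3}

In this section, we prove Theorems \ref{intro main} and \ref{intro few}. We first describe some operations on degree complexes and prove a gluing lemma. We then obtain the main inequality, and finally count the exceptional exponents.

Adding an isolated vertex to $G$ increases every $d_{G}(k)$ by one, and $d_{G}$ is constant if $G$ has no edges. Hence it suffices to prove both theorems for graphs without isolated vertices. Throughout this section, $G$ is such a graph, and we abbreviate
$$d(k)=d_{G}(k),\qquad\delta=\delta_{G},\qquad H^{i}(k)=H^{i}_{\mm}(S/I(G)^{(k)}).$$

We begin with two ways of shrinking a degree complex. The first raises the exponent, and the second lowers it. For $\ba\in\NN^{n}$ and $U\subset[n]$, let $\ba^{U}$ be the vector obtained from $\ba$ by replacing the coordinates in $U$ with zero.

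\begin{lemma}\label{operations}
Let $\ba\in\NN^{n}$ and $k\in\ZZ$, and let $A$ be an $(\ba,k)$-admissible set.
\begin{enumerate}
\item For an edge $e$, we have $\Delta(\ba+\one_{e},k+1)\subset\Delta(\ba,k)$. If $A\cap e\neq\emptyset$, then $A$ is $(\ba+\one_{e},k+1)$-admissible.
\item For $U\subset[n]$, we have $\Delta(\ba^{U},k-\ba(U))\subset\Delta(\ba,k)$. If $A\cap U=\emptyset$, then $A$ is $(\ba^{U},k-\ba(U))$-admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be an independent set and put $C=[n]\setminus B$. We have $(\ba+\one_{e})(C)\geq\ba(C)+1$, with equality if $B$ meets $e$. This proves (1). We also have $\ba^{U}(C)\geq\ba(C)-\ba(U)$, with equality if $B\cap U=\emptyset$. This proves (2).
\end{proof}

In the following cases, non-vanishing passes to all higher exponents. Case (1) is \cite[Lemma 3.10]{mt2026}, and the argument for (2) is the one used in \cite[Theorem 3.5]{hlt2024}.

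\begin{lemma}\label{stationary}
Suppose that $H^{i}(k)_{\ba}\neq0$ and that one of the following holds:
\begin{enumerate}
\item $\ba$ has a negative coordinate;
\item $\ba\in\NN^{n}$, and some edge meets every facet of $\Delta(\ba,k)$;
\item $\ba\in\NN^{n}$, and some vertex has no neighbor in $\supp\ba$.
\end{enumerate}
Then $H^{i}(\ell)\neq0$ for all $\ell\geq k$.
\end{lemma}
\begin{proof}
(1) Let $a_{v}<0$ and $w\in N(v)$. Since $\Delta_{\ba}(I(G)^{(k)})$ is not void, $\supp_{-}\ba$ is independent, and so $a_{w}\geq0$. No independent set containing $v$ contains $w$. Hence Lemma \ref{facets} gives $\Delta_{\ba+(\ell-k)\be_{w}}(I(G)^{(\ell)})=\Delta_{\ba}(I(G)^{(k)})$. The two vectors have the same negative support, so Theorem \ref{takayama} applies.

(2) If $e$ is such an edge, then $\Delta(\ba+(\ell-k)\one_{e},\ell)=\Delta(\ba,k)$ by Lemma \ref{operations} (1).

(3) Let $v$ be such a vertex, and put $\Delta=\Delta(\ba,k)$. Let $\Sigma$ be the complex generated by the independent sets $B$ with $v\in B$ and $\ba([n]\setminus B)\leq k$. Then
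$$\Delta(\ba+\be_{v},k+1)=\Delta\cup\Sigma.$$
Let $F$ be a face of $\Delta$ with $F\cap N(v)=\emptyset$, and take an $(\ba,k)$-admissible set $A\supset F$. Since $\ba$ vanishes on $N(v)$, the set $(A\setminus N(v))\cup\{v\}$ is also $(\ba,k)$-admissible. Thus $F\cup\{v\}\in\Delta\cap\Sigma$. This applies to $F=\emptyset$ and to every $F\in\Delta\cap\Sigma$. Therefore both $\Sigma$ and $\Delta\cap\Sigma$ are cones with apex $v$. By the Mayer--Vietoris sequence, $\Delta\cup\Sigma$ and $\Delta$ have the same reduced homology, and so $H^{i}(k+1)_{\ba+\be_{v}}\neq0$. The vector $\ba+\be_{v}$ again vanishes on $N(v)$, and we conclude by induction on $\ell$.
\end{proof}

In general, adding one edge is not enough. For example, let $G$ be the cycle $1,2,3,4,5$. Then $\Delta({\bf0},1)$ is a pentagon, while $\Delta(\one_{e},2)$ is a path for every edge $e$. Homology reappears, one degree lower, after two edges are added: the complex $\Delta(\one_{\{1,2\}}+\one_{\{2,3\}},3)$ has facets $\{1,3\},\{2,4\},\{2,5\}$ and is disconnected. The next lemma explains this phenomenon. It is a variant of the carrier and nerve lemmas (see \cite[Section 10]{b1995}).

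\begin{lemma}\label{gluing}
Let $\varphi:\Delta\to\Gamma$ be a simplicial map. Suppose that, for each nonempty face $U$ of $\Gamma$, we are given a subcomplex $D_{U}\subset\Delta$ with at least one vertex, such that
\begin{enumerate}
\item[(a)] $D_{U'}\subset D_{U}$ whenever $U\subset U'$;
\item[(b)] $F\in D_{\varphi(F)}$ for every nonempty face $F$ of $\Delta$.
\end{enumerate}
Let $i\geq1$. If $\tH_{i-1}(\Delta)\neq0$ and $\tH_{i-1}(\Gamma)=0$, then there is a face $U\in\Gamma$ with $1\leq|U|\leq i$ such that $\tH_{i-|U|}(D_{U})\neq0$.
\end{lemma}
\begin{proof}
Let $Y\subset|\Gamma|\times|\Delta|$ be the union of the closed cells $U\times F$ with $\emptyset\neq U\in\Gamma$ and $\emptyset\neq F\in D_{U}$. By (a), these cells form a subcomplex of the product. By (b), the map $z\mapsto(\varphi(z),z)$ sends $|\Delta|$ into $Y$. It is a section of the projection $Y\to|\Delta|$, and hence $\tH_{i-1}(Y)\neq0$.

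The cellular chain complex of $Y$ is the subcomplex $\bigoplus_{U}U\otimes C(D_{U})$ of $C(\Gamma)\otimes C(\Delta)$, where $C$ denotes non-augmented chains. The projection $Y\to|\Gamma|$ induces the chain map $U\otimes c\mapsto\varepsilon(c)U$, where $\varepsilon$ is the augmentation. This map is surjective because each $D_{U}$ has a vertex. Its kernel is
$$Q=\bigoplus_{U}U\otimes Q_{U},\quad\mbox{where }Q_{U}=\ker(\varepsilon:C(D_{U})\to K).$$
Note that $H_{q}(Q_{U})=\tH_{q}(D_{U})$ for all $q$. The exact sequence
$$H_{i-1}(Q)\to\tH_{i-1}(Y)\to\tH_{i-1}(\Gamma)=0$$
shows that $H_{i-1}(Q)\neq0$.

Filter $Q$ by the subcomplexes $\bigoplus_{|U|\leq p}U\otimes Q_{U}$. The $p$-th quotient is the direct sum of the complexes $Q_{U}$ with $|U|=p$, shifted by $p-1$. One of these quotients has nonzero homology in degree $i-1$. Thus $\tH_{i-|U|}(D_{U})\neq0$ for some $U$. Since $D_{U}$ has a vertex, this forces $|U|\leq i$.
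\end{proof}

We now apply the lemma to degree complexes. The fixed facet $A$ serves to prevent any of the complexes $D_{U}$ from being void.

\begin{prop}\label{key}
Let $\ba\in\NN^{n}$ and $i\geq1$. Suppose that $\tH_{i-1}(\Delta(\ba,k))\neq0$, and let $A$ be a facet of $\Delta(\ba,k)$. Then there are an integer $1\leq m\leq i$ and a vector $\bb\in\ba+\NN^{n}$ such that $A$ is $(\bb,k+m)$-admissible and
$$\tH_{i-m}(\Delta(\bb,k+m))\neq0.$$
\end{prop}
\begin{proof}
For each vertex $v$, choose an edge $e_{v}$ which contains $v$ and meets $A$. If $v\in A$, any edge through $v$ will do. If $v\notin A$, such an edge exists because $A$ is a maximal independent set.

Let $\Gamma$ be the full simplex on $[n]$, and let $\varphi$ be the inclusion of $\Delta=\Delta(\ba,k)$ into $\Gamma$. For $\emptyset\neq U\subset[n]$, put
$$\bb_{U}=\ba+\sum_{v\in U}\one_{e_{v}}\quad\mbox{and}\quad D_{U}=\Delta(\bb_{U},k+|U|).$$
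By Lemma \ref{operations} (1), these are subcomplexes of $\Delta$ satisfying (a). The same lemma shows that an $(\ba,k)$-admissible set meeting $e_{v}$ for all $v\in U$ is $(\bb_{U},k+|U|)$-admissible. This applies to $A$ for every $U$, so $D_{U}$ has a vertex. It also applies to any $(\ba,k)$-admissible set containing $U$, since $v\in e_{v}$. Hence $F\in D_{F}$ for every nonempty $F\in\Delta$, which is (b).

As $\Gamma$ is acyclic, Lemma \ref{gluing} gives a set $U$ with $1\leq|U|\leq i$ and $\tH_{i-|U|}(D_{U})\neq0$. We take $m=|U|$ and $\bb=\bb_{U}$.
\end{proof}

This yields a non-vanishing theorem in every cohomological degree.

\begin{thm}\label{cohomology}
If $H^{i}_{\mm}(S/I(G)^{(k)})\neq0$, then $H^{i-m+1}_{\mm}(S/I(G)^{(k+m)})\neq0$ for some $1\leq m\leq i$.
\end{thm}
\begin{proof}
Take $\ba$ with $H^{i}(k)_{\ba}\neq0$, and note that $i\geq1$. If $\ba$ has a negative coordinate, then $m=1$ works by Lemma \ref{stationary} (1). Otherwise, the assertion follows from Proposition \ref{key} and \eqref{formula}.
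\end{proof}

Taking $i=d(k)$ proves Theorem \ref{intro main}. By choosing the facet $A$ carefully, we can also exclude the largest value of $m$.

\begin{thm}\label{main}
For every $k\geq1$, there is an integer $m$ with $1\leq m\leq\max\{1,d(k)-1\}$ such that
$$d(k+m)\leq d(k)-m+1.$$
\end{thm}
\begin{proof}
By Theorem \ref{cohomology} with $i=1$, the equality $d(\ell)=1$ implies $d(\ell+1)=1$. Hence we may assume that $i=d(k)\geq2$. Suppose, to the contrary, that
\begin{equation}\label{contrary}
d(k+m)>i-m+1\quad\mbox{for all }1\leq m\leq i-1.
\end{equation}
In particular, $d(k+i-1)>2$. Since depth one persists, we get
\begin{equation}\label{connected}
H^{1}(\ell)=0\quad\mbox{for all }1\leq\ell\leq k+i-1.
\end{equation}

Take $\ba$ with $H^{i}(k)_{\ba}\neq0$. We have $H^{i}(k+1)=0$ by \eqref{contrary}, so none of the conditions of Lemma \ref{stationary} holds. Thus $\ba\in\NN^{n}$, and every vertex has a neighbor in $\supp\ba$. It follows that $\supp\ba$ contains an edge $e$. Since condition (2) of that lemma fails, there is a facet $A$ of $\Delta(\ba,k)$ with $A\cap e=\emptyset$.

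Apply Proposition \ref{key} to this facet. By \eqref{formula} and \eqref{contrary}, we must have $m=i$. Hence $\Delta(\bb,k+i)$ is disconnected and has $A$ as a facet. Let $B$ be a facet in a connected component not containing $A$. Since $B$ is independent, there is a vertex $u\in e\setminus B$. Then $u\notin A\cup B$ and $b_{u}\geq a_{u}\geq1$. By Lemma \ref{operations} (2), the complex $\Delta(\bb^{\{u\}},k+i-b_{u})$ is a subcomplex of $\Delta(\bb,k+i)$ containing both $A$ and $B$. It is therefore disconnected, and $H^{1}(k+i-b_{u})\neq0$. This contradicts \eqref{connected}.
\end{proof}

To count the exceptional exponents, we give the inequality a name.

\begin{defi}
A function $f:\ZZ_{>0}\to\NN$ is {\it compensated} if, for every $k\geq1$, there is an $m\geq1$ with $f(k+m)\leq f(k)-m+1$. We denote the least such $m$ by $m_{f}(k)$. Starting from $k_{0}=k$, put $k_{j+1}=k_{j}+m_{f}(k_{j})$. We write $X_{f}(k)$ for the set of integers $\ell>k$ which do not occur in this sequence.
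\end{defi}

The set $X_{f}(k)$ contains all the exponents after $k$ that need to be omitted.

\begin{lemma}\label{numerical}
Let $f$ be compensated and let $k\geq1$. Then $f$ is non-increasing on $\{\ell\geq k:\ell\notin X_{f}(k)\}$, and every $\ell$ in this set satisfies
$$f(\ell)\leq f(k)-|X_{f}(k)\cap[k,\ell]|.$$
In particular, $|X_{f}(k)|\leq f(k)-\min f$, and $f$ is constant from the first integer at which it attains its minimum.
\end{lemma}
\begin{proof}
The step from $k_{j}$ to $k_{j+1}$ skips $m_{f}(k_{j})-1$ integers, and it lowers $f$ by at least this number. Summing over the steps gives the inequality. If $f(k)=\min f$, then $X_{f}(k)=\emptyset$, which gives the last assertion.
\end{proof}

For a bound independent of the graph, we use Lemma \ref{gluing} a second time, now with the operation that lowers the exponent.

\begin{prop}\label{diagonal}
Suppose that $d(\ell)>d(k)$ for some $\ell>k$. Then there is an integer $1\leq j\leq k$ such that $d(j)\leq\min\{d(k),j-1\}$.
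\end{prop}
\begin{proof}
Let $j$ be the least positive integer with $d(j)\leq d(k)$, so that $j\leq k$. Put $i=d(j)$, and take $\ba$ with $H^{i}(j)_{\ba}\neq0$. Since $H^{i}(\ell)=0$, Lemma \ref{stationary} shows that $\ba\in\NN^{n}$ and that every vertex $v$ has a neighbor $\varphi(v)\in\supp\ba$.

Put $\Delta=\Delta(\ba,j)$. Let $\Gamma$ be the complex of those $U\subset\supp\ba$ which are disjoint from some $(\ba,j)$-admissible set. Every $U\in\Gamma$ satisfies $|U|\leq\ba(U)\leq j-1$, and so $\dim\Gamma\leq j-2$. If a face $F$ of $\Delta$ lies in an admissible set $B$, then $B\cap\varphi(F)=\emptyset$. Hence $\varphi:\Delta\to\Gamma$ is a simplicial map. For $\emptyset\neq U\in\Gamma$, put
$$D_{U}=\Delta(\ba^{U},j-\ba(U)).$$
By Lemma \ref{operations} (2), these are non-void subcomplexes of $\Delta$ satisfying (a) and (b) of Lemma \ref{gluing}.

Suppose that $\tH_{i-1}(\Gamma)=0$. Then Lemma \ref{gluing} and \eqref{formula} give a nonempty $U\in\Gamma$ with $H^{i-|U|+1}(j-\ba(U))\neq0$. Thus $d(j-\ba(U))\leq i$ and $1\leq j-\ba(U)<j$, against the choice of $j$. Therefore $\tH_{i-1}(\Gamma)\neq0$, and $i-1\leq\dim\Gamma\leq j-2$.
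\end{proof}

We can now prove Theorem \ref{intro few}.

\begin{thm}\label{few}
The following hold.
\begin{enumerate}
\item The function $d$ is non-increasing outside a set of at most $\max\{0,\,d(1)-1-\max\{2,\delta\}\}$ exponents.
\item If $d(k)\leq\max\{2,\delta\}$, then $d$ is non-increasing from $k$ on. If $d(k)=\delta$, then $d(\ell)=\delta$ for all $\ell\geq k$.
\item For each $k\geq1$, at most $\max\{0,k-3\}$ exponents $\ell>k$ satisfy $d(\ell)>d(k)$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $g(k)=\max\{2,d(k)\}$. By Theorem \ref{main}, the function $d$ is compensated, and $m=m_{d}(k)$ satisfies $m\leq g(k)-1$. Hence both $2$ and $d(k+m)$ are at most $g(k)-m+1$, that is, $g(k+m)\leq g(k)-m+1$. Summing over the steps as in Lemma \ref{numerical}, we obtain
\begin{equation}\label{count}
|X_{d}(k)|\leq\max\{2,d(k)\}-\max\{2,\delta\}.
\end{equation}

(1) We have $d(\ell)\leq d(1)$ for all $\ell$ by \cite[Theorem 2.7]{nt2019}. If $d$ is not constant, let $k$ be the least integer with $d(k)<d(1)$. Then $d$ is constant before $k$, so it is non-increasing outside $X_{d}(k)$ by Lemma \ref{numerical}. Since $\delta\leq d(k)\leq d(1)-1$, the bound follows from \eqref{count}.

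(2) Under the assumption, $X_{d}(k)$ is empty by \eqref{count}.

(3) We may assume that such an exponent exists. Take $j$ as in Proposition \ref{diagonal}. Every $\ell>k$ with $d(\ell)>d(k)$ satisfies $\ell>j$ and $d(\ell)>d(j)$, so it belongs to $X_{d}(j)$. Since $d(j)\leq k-1$, the inequality \eqref{count} gives $|X_{d}(j)|\leq\max\{0,k-3\}$.
\end{proof}

We record the cases of Conjecture \ref{conj} which follow at once.

\begin{cor}\label{cases}
The inequality $d(k)\geq d(k+1)$ holds if $k\leq3$, if $d(k)\leq2$, or if $d(k)=\delta$. It holds for all $k\geq1$ if $\depth S/I(G)\leq\max\{3,\delta+1\}$, and in particular if $G$ has no independent set of size four.
\end{cor}
\begin{proof}
Apply Theorem \ref{few}. For the last assertion, note that $\depth S/I(G)\leq\dim S/I(G)$, and that this dimension is the largest size of an independent set.
\end{proof}

\section{Depth functions of ideals with Cohen--Macaulay Rees algebras}\label{sec4}

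In this section, we prove Theorem \ref{intro CM}. We first show that the depth functions in question are compensated. We then write an arbitrary compensated function as a minimum of functions coming from line bundles, and realize this minimum by an ideal.

Let $(R,\nn)$ be a Cohen--Macaulay local ring, and let $J$ be a proper ideal of positive height. Then $\depth R/J^{k}<\dim R$, and the depth lemma gives
\begin{equation}\label{shift}
\depth J^{k}=\depth R/J^{k}+1\quad\mbox{for all }k\geq1.
\end{equation}

The first step is a Koszul complex argument, of the kind used in Mumford's theory of regularity. Together with Lemma \ref{numerical}, it recovers the result of Eisenbud and Huneke quoted in the introduction.

\begin{prop}\label{necessity}
If $\gr_{J}(R)$ is Cohen--Macaulay, then the function $k\mapsto\depth R/J^{k}$ is compensated.
\end{prop}
\begin{proof}
Fix $k\geq1$, and put $r=\dim R$ and $i=\depth J^{k}$. By \eqref{shift}, it suffices to find $m\geq1$ with $\depth J^{k+m}\leq i-m+1$. If $i=r$, then $m=1$ works. Assume that $i<r$.

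Let $\mathcal{S}=R[Jt,t^{-1}]$. Let ${\bf z}$ be a sequence generating $\nn$, and put ${\bf y}=g_{1}t,\ldots,g_{q}t$, where $J=(g_{1},\ldots,g_{q})$. The images of ${\bf z},{\bf y}$ generate the homogeneous maximal ideal of $\gr_{J}(R)=\mathcal{S}/t^{-1}\mathcal{S}$, which is Cohen--Macaulay of dimension $r$. Hence the Koszul cohomology $H^{i}({\bf z},{\bf y};\gr_{J}(R))$ vanishes. As $t^{-1}$ is regular on $\mathcal{S}$, it follows that $t^{-1}$ acts surjectively on $H^{i}({\bf z},{\bf y};\mathcal{S})$. By the graded Nakayama lemma, this module is zero.

Let $T$ be the part of degree $k$ of the Koszul cochain complex $K^{\bullet}({\bf z},{\bf y};\mathcal{S})$. It is the total complex of a double complex whose $p$-th column consists of $\binom{q}{p}$ copies of $K^{\bullet}({\bf z};J^{k+p})$. The columns with $p\geq1$ form a subcomplex $T'$, and $T/T'=K^{\bullet}({\bf z};J^{k})$. Since $H^{i}(T)=0$ and $H^{i}(T/T')\neq0$, we have $H^{i+1}(T')\neq0$. Therefore $H^{i+1-m}({\bf z};J^{k+m})\neq0$ for some $m\geq1$, and so $\depth J^{k+m}\leq i-m+1$.
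\end{proof}

For the converse, fix integers $N,s\geq1$. For $\rho=(\rho_{1},\ldots,\rho_{s})\in\{0,\ldots,N\}^{s}$ and $\ell\geq0$, we define
$$\psi_{\rho}(\ell)=\begin{cases}s&\mbox{if $\ell$ is a coordinate of $\rho$},\\ |\{p:\rho_{p}>\ell\}|&\mbox{otherwise}.\end{cases}$$
Note that $\psi_{\rho}(0)=s$, and that $\psi_{\rho}(\ell)=0$ for $\ell>N$. Put $\rho^{0}=(N,\ldots,N)$. The next lemma builds compensated functions from these.

\begin{lemma}\label{minimum}
Let $f$ be a compensated function with $\max f\leq s$ and $f(\ell)=0$ for all $\ell\geq N$. Let $\mathcal{P}$ be the set of all $\rho\in\{0,\ldots,N\}^{s}$ such that $\psi_{\rho}(\ell)\geq f(\ell)$ for all $\ell\geq1$. Then $\rho^{0}\in\mathcal{P}$, and
$$f(k)=\min_{\rho\in\mathcal{P}}\psi_{\rho}(k)\quad\mbox{for all }k\geq1.$$
\end{lemma}
\begin{proof}
We have $\psi_{\rho^{0}}(\ell)=s$ for $\ell\leq N$. Hence $\rho^{0}\in\mathcal{P}$, and the formula holds for $k>N$. Fix $1\leq k\leq N$. We construct $\rho\in\mathcal{P}$ with $\psi_{\rho}(k)=f(k)$.

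If $\ell\geq N$, then $m_{f}(\ell)=1$. If $\ell<N$, then $\ell+m_{f}(\ell)\leq N$. Indeed, otherwise the smaller integer $m=N-\ell$ would satisfy
$$f(\ell+m)=0\leq f(\ell)-m_{f}(\ell)+1\leq f(\ell)-m+1.$$
Thus all elements of $X=X_{f}(k)$ lie strictly between $k$ and $N$. Also, $|X|\leq f(k)$ by Lemma \ref{numerical}.

Let $\rho$ have $s-f(k)$ coordinates equal to $k-1$, one coordinate equal to each element of $X$, and $f(k)-|X|$ coordinates equal to $N$. There are no coordinates of the last two kinds if $k=N$. Hence $\psi_{\rho}(k)=f(k)$ in all cases. If $\ell<k$ or $\ell\in X$, then $\psi_{\rho}(\ell)=s\geq f(\ell)$. If $k<\ell<N$ and $\ell\notin X$, then Lemma \ref{numerical} gives
$$\psi_{\rho}(\ell)=f(k)-|X\cap[k,\ell]|\geq f(\ell).$$
Finally, $f(\ell)=0$ for $\ell\geq N$. Therefore $\rho\in\mathcal{P}$.
\end{proof}

We realize $\psi_{\rho}$ by a line bundle on a product of projective lines. This idea is borrowed from the construction of supernatural vector bundles by Eisenbud and Schreyer \cite{es2009}. Let
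$$Z=(\mathbb{P}^{1}_{K})^{s},\qquad L=\OO_{Z}(1,\ldots,1),\qquad F_{\rho}=\OO_{Z}(N-\rho_{1},\ldots,N-\rho_{s}).$$
By the K\"unneth formula, $\OO_{Z}(c_{1},\ldots,c_{s})$ has no cohomology if some $c_{p}$ equals $-1$. Otherwise, it has nonzero cohomology exactly in degree $|\{p:c_{p}\leq-2\}|$. We set
$$M^{\rho}=\bigoplus_{k\geq0}M^{\rho}_{k},\quad\mbox{where }M^{\rho}_{k}=\bigoplus_{j\geq0}H^{0}(Z,F_{\rho}\otimes L^{k+(N+1)j}).$$
Since $F_{\rho^{0}}=\OO_{Z}$, the space $B=M^{\rho^{0}}$ is a domain, bigraded by $(k,j)$, and each $M^{\rho}$ is a torsion-free $B$-module. The subring $B_{0}=M^{\rho^{0}}_{0}$ is the section ring of $L^{N+1}$. Multiplication of sections is surjective for line bundles on $Z$ of nonnegative multidegree. Hence $B$ is generated in bidegrees $(1,0)$ and $(0,1)$, the module $M^{\rho}$ is generated in bidegree $(0,0)$, and
\begin{equation}\label{generation}
M^{\rho}_{k}=H^{0}(Z,L)^{k}\cdot M^{\rho}_{0}.
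\end{equation}

\begin{lemma}\label{modules}
For every $\rho\in\{0,\ldots,N\}^{s}$, the following hold.
\begin{enumerate}
\item $M^{\rho}$ is a maximal Cohen--Macaulay $B$-module.
\item $\depth_{B_{0}}M^{\rho}_{k}=\psi_{\rho}(k)+1$ for all $k\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Grade $B$ by $k+j$. Then $\Proj B$ is the projective bundle $\pi:P=\mathbb{P}(L\oplus L^{N+1})\to Z$, and $\dim B=s+2$. By \cite[Chapter III, Exercise 8.4]{HBook}, we have
$$H^{p}(P,\pi^{*}F_{\rho}(q))=\bigoplus_{\substack{k+j=q\\ k,j\geq0}}H^{p}(Z,F_{\rho}\otimes L^{k+(N+1)j})\ \oplus\bigoplus_{\substack{k+j=q\\ k,j\leq-1}}H^{p-1}(Z,F_{\rho}\otimes L^{k+(N+1)j})$$
for all $p$ and $q$. In the first sum, the line bundles have nonnegative multidegrees, so this sum contributes only for $p=0$. In the second sum, all coordinates of the multidegrees are at most $N-1-(N+1)=-2$, so it contributes only for $p=s+1$. Thus $M^{\rho}=\bigoplus_{q\in\ZZ}H^{0}(P,\pi^{*}F_{\rho}(q))$, and $\pi^{*}F_{\rho}$ has no intermediate cohomology in any twist. Hence $\depth M^{\rho}=s+2$.

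(2) The sheaf of $M^{\rho}_{k}$ on $Z=\Proj B_{0}$ is $F_{\rho}\otimes L^{k}$, and its twists by $j\geq0$ have no higher cohomology. Therefore the zeroth local cohomology of $M^{\rho}_{k}$ vanishes, and for $p\geq0$ the $(p+1)$-st one is
$$\bigoplus_{j\leq-1}H^{p}(Z,F_{\rho}\otimes L^{k+(N+1)j}).$$
For $j=-1$, the line bundle is $\OO_{Z}(k-1-\rho_{1},\ldots,k-1-\rho_{s})$. It has no cohomology if $k$ is a coordinate of $\rho$. Otherwise, it has nonzero cohomology exactly in degree $\psi_{\rho}(k)$. If $k>N$, this degree is zero, and the depth is one. If $k\leq N$, then, for each $j\leq-2$, all coordinates of the multidegree are at most $2N-2(N+1)=-2$. These line bundles have nonzero cohomology exactly in degree $s$. In every case, the depth is $\psi_{\rho}(k)+1$.
\end{proof}

We combine these modules by Nagata's idealization and obtain the characterization.

\begin{thm}\label{characterization}
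For a function $f:\ZZ_{>0}\to\NN$, the following conditions are equivalent.
\begin{enumerate}
\item $f$ is compensated.
\item There is a proper ideal $J$ of positive height in a Cohen--Macaulay local ring $R$ such that $R[Jt]$ is Cohen--Macaulay and $\depth R/J^{k}=f(k)$ for all $k\geq1$.
\item Condition {\rm(2)} holds with $\gr_{J}(R)$ in place of $R[Jt]$.
\end{enumerate}
\end{thm}
\begin{proof}
If $R$ and $R[Jt]$ are Cohen--Macaulay and $J$ has positive height, then $\gr_{J}(R)$ is Cohen--Macaulay by \cite[Proposition 1.1]{h1982}. Thus (2) implies (3). By Proposition \ref{necessity}, (3) implies (1).

Assume (1). Adjoining a variable to $R$ and localizing increases every $\depth R/J^{k}$ by one and preserves the other requirements in (2). Hence we may assume that $\min f=0$. By Lemma \ref{numerical}, $f$ is eventually zero. Choose $N$, $s$, and $\mathcal{P}$ as in Lemma \ref{minimum}. Let
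$$R'=B_{0}\ltimes\bigoplus_{\rho\in\mathcal{P}\setminus\{\rho^{0}\}}M^{\rho}_{0}$$
be the idealization, in which any two elements of the second summand have product zero. By Lemma \ref{modules} (2) with $k=0$, each $M^{\rho}_{0}$ has depth $s+1=\dim B_{0}$. Hence $R'$ is Cohen--Macaulay.

Choose $0\neq w\in H^{0}(Z,L^{N})$, and let $J'$ be the ideal of $R'$ generated by
$$w\,H^{0}(Z,L)\subset H^{0}(Z,L^{N+1})\subset B_{0}.$$
It is a proper homogeneous ideal containing a nonzerodivisor. By \eqref{generation}, we have
$$(J')^{k}=\bigoplus_{\rho\in\mathcal{P}}w^{k}M^{\rho}_{k}\cong\bigoplus_{\rho\in\mathcal{P}}M^{\rho}_{k}\quad\mbox{for all }k\geq0.$$
These isomorphisms are compatible with multiplication. Therefore
$$R'[J't]\cong B\ltimes\bigoplus_{\rho\in\mathcal{P}\setminus\{\rho^{0}\}}M^{\rho},$$
and this ring is Cohen--Macaulay by Lemma \ref{modules} (1).

Let $R$ be the localization of $R'$ at its homogeneous maximal ideal, and put $J=J'R$. Then $R$ and $R[Jt]$ are Cohen--Macaulay. By \eqref{shift} and Lemmas \ref{modules} (2) and \ref{minimum}, we obtain
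$$\depth R/J^{k}=\min_{\rho\in\mathcal{P}}\depth_{B_{0}}M^{\rho}_{k}-1=\min_{\rho\in\mathcal{P}}\psi_{\rho}(k)=f(k)$$
for all $k\geq1$. This proves (2).
\end{proof}

The rings in this construction are in general not reduced, and we do not know which compensated functions occur when $R$ is regular. We end with a consequence of Theorems \ref{intro main} and \ref{characterization} which links the two parts of the paper.

\begin{cor}
For every graph $G$, there is an ideal $J$ of a Cohen--Macaulay local ring $R$ such that $R[Jt]$ is Cohen--Macaulay and
$$\depth S/I(G)^{(k)}=\depth R/J^{k}\quad\mbox{for all }k\geq1.$$
\end{cor}

\end{document}
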